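# Basins of Attraction and Resurgence in the Network SIRI Model with Arbitrary Immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a contagion with reinfection dies out can depend on its initial state as well as on its rates. For the network SIRI model, Pagliara and Leonard identified four behavioral regimes, one of them bistable. They conjectured that a single hypersurface divides the stable from the unstable infection-free equilibria, and suggested that its stable manifold separates extinction from endemicity. We prove the conjecture for every pattern of immunity and extend the classification of regimes to all parameter values. In the bistable regime we show that there are two connected open basins and a threshold set of codimension one. Near almost every point of this set, the time to resurgence follows an inverse square root law with an explicit constant. Under compromised immunity the threshold set is a smooth separatrix. Under mixed immunity it need not be one, on any strongly connected network of three or more agents, and a larger initial infection can die out when a smaller one becomes endemic.

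## I. Introduction

A first infection often changes how an individual responds to the next. A disease may leave its host protected or weakened, and a first experience of a behavior may discourage or encourage its repetition. Both responses can occur in one population. A model of such a process should predict which initial states lead to lasting infection, and how long a quiet period can precede a new outbreak.

The classical network models leave susceptibility unchanged (SIS) or remove it entirely (SIR). In the SIS model one reproduction number decides the outcome [3]. In the SIR model the infection always disappears [4], although its transients can have several peaks [5]. The SIRI (Susceptible-Infected-Recovered-Infected) model allows different rates for infection and reinfection. For a well-mixed population, Pagliara, Dey and Leonard [2] found a critical initial infection and showed that solutions just above it resurge after an arbitrarily long delay.

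Pagliara and Leonard [1] extended the model to networks. Their main result, Theorem 3, gives conditions for an infection-free, an endemic, an epidemic and a bistable regime. It leaves three matters open.

- The parameter range $R_{\min}=1<R_{\max}$ is omitted. Monotone decay in the infection-free regime is proved only when the infection and reinfection matrices are comparable.
- The critical infection-free equilibria $\mathcal M_0$ are shown to form a single hypersurface, except under strong mixed immunity. That case is conjectured [1, Remark 4].
- In the bistable regime, the theorem says only that the outcome depends on the initial state. A threshold is computed for regular graphs with uniform data, and the stable manifold of $\mathcal M_0$ is suggested as the separatrix in general [1, Section VII-B].

Later work has added protective behavior [6] and optimal control [7], and has studied pairwise approximations of a variant with relapse [8]. We know of no work that resolves these three matters.

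Our contributions are the following. First, we prove the conjecture by showing that $\mathcal M_0$ is homeomorphic to a convex polytope (Theorem 1). Second, we characterize the four regimes for all parameter values and all patterns of immunity (Theorem 2). Third, we describe the basins and the threshold set between them, and obtain sharp asymptotics for resurgence (Theorems 3 and 4). Finally, we settle the separatrix question. The basin boundary always lies in the stable set of $\mathcal M_0$. The two coincide in the interior of the state space under compromised immunity (Theorem 5), but can differ under mixed immunity (Theorem 6).

Several tools come from elsewhere. Row-by-row optimization of a Perron eigenvalue is standard for product families of matrices [9], [10]. The substitution behind Theorem 1 is modeled on the linear programming formulation of Markov decision processes [11]. Dividing a vector field by the coordinate normal to a manifold of equilibria is the method of Liebscher [12]. The order argument in Theorem 5 is typical of cooperative systems [13].

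Section II collects known results and Section III recalls the model. Section IV treats the infection-free equilibria and Section V the regimes. Section VI studies basins and resurgence, Section VII gives the counterexamples, and Section VIII concludes.

## II. Mathematical Preliminaries

### A. Notation

For vectors or matrices, $x\succeq y$ is entrywise inequality, $x\succ y$ means in addition that $x\ne y$, and $x\gg y$ is strict inequality in every entry. The entrywise product is $x\circ y$, the maximum norm is $|x|$, and $e^j$ is a standard basis vector. We write $f\sim g$ if $f/g\to1$, and $\mathcal H^d$ for $d$-dimensional Hausdorff measure.

### B. Metzler Matrices

A matrix is Metzler if its off-diagonal entries are nonnegative, and Hurwitz if all its eigenvalues have negative real part.

**Proposition 1** ([14, Chs. 2 and 6]). *Let $K$ be Metzler.*

1. *If $K$ is irreducible, it has a simple real eigenvalue $\lambda(K)\ge\max_jK_{jj}$ with positive left and right eigenvectors. All other eigenvalues have smaller real part.*
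2. *If $K$ is irreducible, $u\succ0$ and $Ku\succeq0$, then $\lambda(K)\ge0$. Equality holds exactly when $Ku=0$, and then $u\gg0$. The same is true with $Ku\preceq0$ and $\lambda(K)\le0$, and with $K^T$ in place of $K$.*
3. *If $K$ is Hurwitz, then $w^TK\ll0$ for some $w\gg0$.*

### C. The SIS Model and Center Manifolds

**Proposition 2** ([3]). *Let $\hat B\succeq0$ be irreducible and let $D$ be diagonal with positive diagonal. Consider $\dot x=(\hat B-D)x-x\circ\hat Bx$ on $[0,1]^N$. If $\lambda(\hat B-D)\le0$, the origin is globally asymptotically stable. Otherwise there is an asymptotically stable equilibrium $x^*\gg0$ that attracts every nonzero solution.*

**Proposition 3** (Reduction theorem [15, Ch. 5]). *Suppose that at an equilibrium of a smooth vector field, every eigenvalue is zero or has negative real part. For each finite $k$ there are $C^k$ local coordinates $(\xi,\eta)$ in which*
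$$\dot\xi=f(\xi),\qquad \dot\eta=K(\xi,\eta)\eta,$$
*where $K$ is continuous and $K(0,0)$ is Hurwitz. At the equilibrium, $\{\eta=0\}$ is tangent to the generalized kernel of the Jacobian, and $\{\xi=0\}$ is tangent to its stable subspace.*

In a small neighborhood and a suitable norm, $\|\eta\|$ decreases at an exponential rate. In particular, all nearby equilibria lie on $\{\eta=0\}$.

## III. Model and Reproduction Numbers

We use the standing assumptions of [1]. There are $N\ge2$ agents on a strongly connected digraph. The infection matrix $B=\{\beta_{jk}\}$ is positive on the edges and zero elsewhere. The reinfection matrix $\hat B=\{\hat\beta_{jk}\}\succeq0$ is irreducible and vanishes off the edges. The recovery matrix $D=\operatorname{diag}(\delta_j)$ has positive diagonal. Self-loops are permitted but not required.

Let $s$, $x$ and $r=\mathbf1-s-x$ be the vectors of probabilities of being susceptible, infected and recovered. With $E=B-\hat B$, the model is
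$$\dot s=-s\circ Bx,\qquad \dot x=J(s)x-x\circ\hat Bx,\qquad J(s)=\hat B-D+\operatorname{diag}(s)E. \tag{1}$$
Its flow $\phi_t$ preserves
$$\Delta_N=\{(s,x):s,x\succeq0,\ s+x\preceq\mathbf1\}$$
in forward time. Let $\Delta^+$ be the subset where $x\ne0$. A *seed* is an initial state in $\Delta^+$ with $r=0$. It is *uniform of size $p$* if $x=p\mathbf1$.

Immunity is *partial* if $E\succ0$, *compromised* if $E\prec0$, and *mixed* if $E$ has entries of both signs. Mixed immunity is *weak* if no single row of $E$ has both signs, and *strong* otherwise. Agent $j$ is *stubborn* if row $j$ of $E$ is zero.

We identify the set of infection-free equilibria $\mathcal M=\{(s,0)\}$ with $[0,1]^N$. For $s\in\mathcal M$, the matrix $J(s)$ is irreducible and Metzler. Put $\Lambda(s)=\lambda(J(s))$, and let $w(s),v(s)\gg0$ be its left and right eigenvectors, normalized by $\mathbf1^Tw=w^Tv=1$. Since the eigenvalue is simple, these functions extend analytically to a neighborhood of $\mathcal M$. Let $\mathcal M_-$, $\mathcal M_0$ and $\mathcal M_+$ be the subsets of $\mathcal M$ where $\Lambda$ is negative, zero and positive.

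The reproduction number $R(s)$ is the spectral radius of $(J(s)+D)D^{-1}$. By Proposition 1, $R(s)-1$ has the sign of $\Lambda(s)$. Set $R_1=R(0)$, and let $R_{\min}$ and $R_{\max}$ be the extreme values of $R$ on $\mathcal M$. When $R_1>1$, the endemic equilibrium (EE) is $(0,x^*)$, with $x^*$ as in Proposition 2.

## IV. Geometry of the Infection-Free Equilibria

Our first theorem proves the conjecture of [1]. It places no condition on the signs of $E$.

**Theorem 1** (A single critical hypersurface). *Suppose $R_{\min}<1<R_{\max}$. Then $\mathcal M_-$ and $\mathcal M_+$ are contractible, and $\mathcal M_0$ is their common boundary in $\mathcal M$. The gradient of $\Lambda$ does not vanish on $\mathcal M_0$. There is a homeomorphism from $\mathcal M_0$ onto a convex polytope of dimension $N-1$ that takes $\mathcal M_0\cap\partial\mathcal M$ onto the relative boundary of the polytope.*

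We need one lemma. Its gradient formula and part 1 are in [1, Lemma 5], and part 2 is the optimality condition for product families [9], [10].

**Lemma 1.** *Let $s,s'\in\mathcal M$, $v=v(s)$ and $w=w(s)$. Then*
$$J(s')v=\Lambda(s)v+(s'-s)\circ Ev,\qquad \nabla\Lambda(s)=w\circ Ev. \tag{2}$$

1. *If $\nabla\Lambda(s)=0$, then $\Lambda$ is constant on $\mathcal M$.*
2. *If $s$ maximizes $\Lambda$ on $\mathcal M$, then $(s'-s)\circ Ev\preceq0$. If $s$ minimizes $\Lambda$, the inequality is reversed.*

*Proof.* The first identity follows from (1). The second is the formula $\partial_j\Lambda=w^T(\partial_jJ)v$. If $\nabla\Lambda(s)=0$, then $Ev=0$, so $v$ is a positive eigenvector of every $J(s')$, always with the same eigenvalue. At a maximizer, $(s'_j-s_j)\partial_j\Lambda(s)\le0$ for each $j$. The case of a minimizer is symmetric. ∎

*Proof of Theorem 1.* For any vector $u$,
$$J(s)^Tu=(B-D)^Ty+(\hat B-D)^T\hat y,\qquad y=s\circ u,\quad \hat y=(\mathbf1-s)\circ u. \tag{3}$$
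The right side is linear in $(y,\hat y)$.

Given $s,s'\in\mathcal M$ and $\alpha\in[0,1]$, define $u_\alpha\gg0$ and $s_\alpha\in\mathcal M$ by
$$u_\alpha=(1-\alpha)w(s)+\alpha w(s'),\qquad s_\alpha\circ u_\alpha=(1-\alpha)\,s\circ w(s)+\alpha\, s'\circ w(s').$$
By (3),
$$J(s_\alpha)^Tu_\alpha=(1-\alpha)\Lambda(s)w(s)+\alpha\Lambda(s')w(s').$$
Fix $s'\in\mathcal M_-$. By Proposition 1, $s_\alpha\in\mathcal M_-$ whenever $\Lambda(s)\le0$ and $\alpha>0$. Hence the continuous map $(s,\alpha)\mapsto s_\alpha$ contracts $\mathcal M_-$ to $s'$, and $\mathcal M_0$ lies in the closure of $\mathcal M_-$. This uses only that $\mathcal M_-$ is nonempty. The same argument applies to $\mathcal M_+$. The gradient does not vanish, by Lemma 1.

Now consider the polytope
$$Q=\{(y,\hat y)\succeq0:\ (B-D)^Ty+(\hat B-D)^T\hat y=0,\ \mathbf1^T(y+\hat y)=1\}.$$
The map $s\mapsto(s\circ w(s),(\mathbf1-s)\circ w(s))$ sends $\mathcal M_0$ into $Q$. Conversely, given $(y,\hat y)\in Q$, put $u=y+\hat y$ and choose $s\in\mathcal M$ with $y=s\circ u$. Then $J(s)^Tu=0$, so $\Lambda(s)=0$ and $u=w(s)\gg0$. The map therefore has the continuous inverse $s_j=y_j/(y_j+\hat y_j)$.

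Both $\mathcal M_-$ and $\mathcal M_+$ meet the open cube. So $\mathcal M_0$ meets the open cube in a nonempty manifold of dimension $N-1$. Its image is $Q\cap\{(y,\hat y)\gg0\}$, which, being nonempty, is the relative interior of $Q$. ∎

## V. Classification of Behavioral Regimes

### A. Limits of Solutions

The next lemma refines [1, Lemma 8].

**Lemma 2.** *A solution starting in $\Delta^+$ has $x(t)\gg0$ for $t>0$, and exactly one of the following holds.*

*(a) The integral $\int_0^\infty x\,dt$ is finite. The solution converges to some $m\in\mathcal M$ with $m\ll\mathbf1$ and $\Lambda(m)\le0$.*

*(b) Every component of this integral is infinite, and $s\to0$. Moreover $x\to x^*$ if $R_1>1$, and $x\to0$ if $R_1\le1$.*

*Proof.* Let $\underline B$ be the entrywise minimum of $B$ and $\hat B$, which is irreducible. For some constant $c$,
$$\dot x=-Dx+s\circ Bx+r\circ\hat Bx\succeq-Dx+(\mathbf1-x)\circ\underline Bx\succeq\underline Bx-cx.$$
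This gives $x(t)\gg0$. With $u(t)=\int_0^tx$, it also gives $\underline Bu\preceq\mathbf1+cu$. By irreducibility, either all components of $u$ stay bounded or none does. Note that $s_j(t)=s_j(0)e^{-(Bu(t))_j}$.

Suppose $u$ is bounded. Then $x\to0$, because $\dot x$ is bounded. Also $s$ decreases to a limit $m\preceq\mathbf1-x(1)\ll\mathbf1$. If $\Lambda(m)>0$, then with $w=w(m)$ we have $w^T\dot x=(\Lambda(m)+o(1))w^Tx$. This contradicts $x\to0$.

Suppose $u$ is unbounded. Then $s\to0$, and the $\omega$-limit set is a compact invariant set of the SIS system on $\{s=0\}$. If $R_1>1$, take $w=w(0)$. At large times, $w^Tx$ increases whenever it is below a fixed small level, so the limit set avoids $x=0$. In both cases, Proposition 2 places the limit set in the basin of an asymptotically stable equilibrium. A compact invariant subset of such a basin is the equilibrium itself. ∎

Thus $\Delta^+$ is the disjoint union of three sets:

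- $\mathcal A_{EE}$, the states that converge to the EE;
- $\mathcal A_-$, the states that converge to a point of $\mathcal M_-$;
- $\mathcal S$, the states that converge to a point of $\mathcal M_0$.

We call $\mathcal S$ the *threshold set*.

**Lemma 3.** *Let $B,\hat B\succeq0$, not necessarily irreducible, and suppose $J(m)$ is Hurwitz. For every $\varepsilon>0$, all solutions starting in some neighborhood of $(m,0)$ in $\Delta_N$ satisfy $|s(t)-m|<\varepsilon$ and $|x(t)|\le ce^{-\gamma t}$. The neighborhood and the constants $c,\gamma>0$ can be kept fixed under small changes of the rates.*

*Proof.* After reducing $\varepsilon$, choose $w\gg0$ and $\gamma>0$ such that $w^TJ(s)\preceq-\gamma w^T$ for $|s-m|\le\varepsilon$ and for all nearby rates. While $|s-m|\le\varepsilon$, we have $w^Tx(t)\le e^{-\gamma t}w^Tx(0)$, and hence $|s(t)-s(0)|\le c'w^Tx(0)$. A solution that starts close enough to $(m,0)$ therefore never reaches $|s-m|=\varepsilon$. ∎

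It follows that $\mathcal A_-\cup\mathcal M_-$ is open in $\Delta_N$, and that $\int_0^\infty x\,dt$ is a continuous function on it.

If $R_1>1$, choose $\varepsilon>0$ such that $\Lambda(s)>0$ for $|s|<\varepsilon$. Since $s$ is nonincreasing, Lemma 2 gives
$$\Delta^+\cap\{|s|<\varepsilon\}\subset\mathcal A_{EE}. \tag{4}$$
Every solution in $\mathcal A_{EE}$ enters this convex, relatively open set. Hence $\mathcal A_{EE}$ is open in $\Delta^+$ and connected.

### B. The Four Regimes

**Theorem 2** (Behavioral regimes). *Exactly one of the four conditions below holds. Each is necessary and sufficient for the behavior stated with it.*

1. *Infection-free: $R_{\max}\le1$. There is $v\gg0$ such that $\max_jx_j/v_j$ decreases strictly to zero along every solution in $\Delta^+$.*
2. *Endemic: $R_1>1$ and $R_{\min}\ge1$. Every solution in $\Delta^+$ converges to the EE.*
3. *Epidemic: $R_1\le1<R_{\max}$. Every solution converges to a point of $\mathcal M$, but there is $c>0$ such that solutions with arbitrarily small $|x(0)|$ reach $|x|\ge c$.*
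4. *Bistable: $R_{\min}<1<R_1$. Both $\mathcal A_{EE}$ and $\mathcal A_-$ have nonempty interior.*

*Proof.* Since $R_{\min}\le R_1\le R_{\max}$, the conditions partition the parameter space. The four behaviors exclude one another, so it is enough to prove sufficiency.

To prove 1, let $v$ be the right eigenvector at a maximizer of $\Lambda$. By Lemma 1, $J(s)v\preceq0$ for all $s\in\mathcal M$. Put $V=\max_jx_j/v_j$. Because $J(s)$ is Metzler, any index $j$ that attains the maximum satisfies
$$\dot x_j\le V(J(s)v)_j-x_j(\hat Bx)_j<0\qquad(t>0).$$
So $V$ decreases strictly. It tends to zero by Lemma 2.

To prove 2, suppose alternative (a) of Lemma 2 occurs. Its limit $m\ll\mathbf1$ then minimizes $\Lambda$, and $\Lambda(m)=0$. Put $v=v(m)$. Lemma 1 with $s'=\mathbf1$ gives $Ev\succeq0$, and with $s'=0$ it gives $m\circ Ev\preceq0$. Hence $m\circ Ev=0$, and (2) yields $J(0)v=0$. This contradicts $R_1>1$, so (b) occurs.

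To prove 3, note that convergence follows from Lemma 2. Choose $m\in\mathcal M_+$ with $m\ll\mathbf1$, and put $w=w(m)$. For some $\varepsilon,\gamma>0$ we have $w^T\dot x\ge\gamma w^Tx$ on the set $\{|s-m|\le\varepsilon,\ |x|\le\varepsilon\}$. A solution starting at $s=m$ with small $x\succ0$ must leave this set. Until it does,
$$|s(t)-m|\le c'\int_0^tw^Tx\le (c'/\gamma)\,w^Tx(t).$$
At the exit time, $|x|$ is therefore bounded below independently of $x(0)$.

Statement 4 follows from Lemma 3 and (4). ∎

*Remark 1.* By Lemma 1 and Proposition 1, $R_{\max}\le1$ exactly when some $v\gg0$ satisfies both $Bv\preceq Dv$ and $\hat Bv\preceq Dv$. Reversing both inequalities characterizes $R_{\min}\ge1$. So $R_1$ and one linear feasibility problem determine the regime, even under strong mixed immunity.

## VI. Basins and Resurgent Epidemics

### A. Statements

For $m\in\mathcal M_0$, with $v$ and $w$ evaluated at $m$, define
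$$a(m)=-\nabla\Lambda(m)^T(m\circ Bv)=\sum_jm_jw_j\big((\hat B-B)v\big)_j(Bv)_j. \tag{5}$$
This is the rate at which a small infection with profile $v$ raises $\Lambda$. A point of $\mathcal S$ is *regular* if its limit $m$ has $a(m)>0$.

**Theorem 3** (Basins for arbitrary immunity). *Suppose $R_1\ne1$.*

*(A) The sets $\mathcal A_{EE}$ and $\mathcal A_-$ are open in $\Delta^+$, and each is connected or empty.*

*(B) The set $\mathcal S$ is closed in $\Delta^+$ and is covered by countably many $C^1$ images of open subsets of $\mathbb R^{2N-1}$. In particular, it has Lebesgue measure zero. Moreover, $\mathcal H^{2N-1}$-almost every point of $\mathcal S$ is regular.*

*(C) In the bistable regime, the boundary of $\mathcal A_{EE}$ in $\Delta^+$ lies in $\mathcal S$ and has positive $\mathcal H^{2N-1}$ measure. Its Hausdorff dimension is thus exactly $2N-1$.*

The hypothesis cannot be dropped: if $B=\hat B$ and $R_1=1$, then $\mathcal S=\Delta^+$.

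**Theorem 4** (Resurgence law). *Let $z_0\in\mathcal S$ be regular with limit $m$, and evaluate $a,v,w$ at $m$. The solution from $z_0$ satisfies*
$$t^2x(t)\to 2v/a.$$
*For every $k\ge2$ there are constants $t_0,\ell>0$, a neighborhood $V\subset\mathbb R^{2N}$ of $z_0$, and a function $F\in C^k(V)$ with $F(z_0)=0$ and $dF\neq0$, such that the following hold for $z\in V\cap\Delta^+$.*

1. *If $F(z)<0$, then $z\in\mathcal A_-$. If $F(z)=0$, then $z\in\mathcal S$. In both cases $w^Tx(t)<\ell$ for all $t\ge t_0$.*
2. *If $F(z)>0$, then $s(t)$ visits $\mathcal M_+$. Also $w^Tx(t_0)<\ell$, and there is a first time $T>t_0$ at which $w^Tx=\ell$. As $z\to z_0$ with $F(z)>0$,*
$$\min_{t_0\le t\le T}w^Tx(t)\sim F(z),\qquad T\sim\pi\sqrt{\frac{2}{aF(z)}}. \tag{6}$$

Thus the squared waiting time multiplied by the lowest infection level tends to $2\pi^2/a$. The exponent $-1/2$ is the one familiar from passage through a saddle-node bottleneck.

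**Theorem 5** (Separatrix). *Consider the bistable regime.*

*(A) Suppose that*
$$(\hat B-B)v(m)\succeq0\quad\text{for all }m\in\mathcal M_0. \tag{7}$$
*Then every point of $\mathcal S$ is regular, and in Theorem 4, $F(z)>0$ implies $z\in\mathcal A_{EE}$. In the interior of $\Delta_N$, the set $\mathcal S$ is a connected $C^\infty$ hypersurface and is the common boundary of the two basins.*

*(B) Suppose immunity is compromised, so that (7) holds. Let $\xi\succ0$ with $|\xi|=1$, and consider the seeds $z(p)=(\mathbf1-p\xi,p\xi)$ for $0<p<1$. Either they all lie in $\mathcal A_-$, or there is $p_c\in(0,1)$ such that*
$$z(p)\in\mathcal A_-\ \ (p<p_c),\qquad z(p_c)\in\mathcal S,\qquad z(p)\in\mathcal A_{EE}\ \ (p>p_c).$$
*In the second case, $T\sim c\,(p-p_c)^{-1/2}$ as $p\downarrow p_c$, for some $c>0$. For uniform seeds the second case always occurs.*

*Remark 2.* Condition (7) also holds in the bistable regime when only one agent is not stubborn, whatever the signs in its row. Indeed, $J(0)v=-m\circ Ev$ then has at most one nonzero entry, and $R_1>1$ forces that entry to be positive.

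### B. Solutions near $\mathcal M_0$

**Lemma 4** (Local form). *Let $m\in\mathcal M_0$, $w=w(m)$, $v=v(m)$ and $k\ge2$. On a product neighborhood $U\subset\mathbb R^{2N}$ of $(m,0)$ there are $C^k$ coordinates $(\sigma,\rho,\eta)\in\mathbb R^N\times\mathbb R\times\mathbb R^{N-1}$ in which $\|\eta\|$ decreases exponentially and*
$$\dot\sigma=\rho\,G(\sigma,\rho),\qquad\dot\rho=\rho\,H(\sigma,\rho),\qquad G,H\in C^k. \tag{8}$$
*They have the following properties.*

1. *The equilibrium $(s,0)$ has coordinates $(s,0,0)$. On $\{\eta=0\}$, $s=\sigma$ and $x=\rho\,\theta(\sigma,\rho)$. Here $\theta(m,0)=v$, and $\theta(\sigma,0)$ is a positive multiple of $v(\sigma)$.*
2. *$H(\sigma,0)=\Lambda(\sigma)$ and $G(\sigma,0)=-\sigma\circ B\theta(\sigma,0)$.*
3. *At $(m,0)$, $d\rho=w^Tdx$. For $x\succ0$, the ratio $\rho/w^Tx$ lies in $[1/2,2]$ and tends to $1$ as $(s,x)\to(m,0)$.*

*Proof.* The Jacobian of (1) at $(m,0)$ is
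$$\begin{pmatrix}0&-\operatorname{diag}(m)B\\0&J(m)\end{pmatrix}.$$
Its generalized kernel is $\mathbb R^N\times\mathbb Rv$, and its other $N-1$ eigenvalues have negative real part. The stable subspace lies in $\{w^Tx=0\}$, because $(0,w^T)$ is a left null vector.

Apply Proposition 3 with smoothness $k+1$. The functions $(s,w^Tx)$ are coordinates on $W=\{\eta=0\}$. To a nearby point $(\xi,\eta)$ assign the values $(\sigma,\rho)$ of these functions at $(\xi,0)$. Then $(\sigma,\rho)$ obeys the equations of the flow on $W$.

Since $W$ contains the equilibria $(s,0)$, it is a graph $x=\rho\theta(\sigma,\rho)$ with $\theta\in C^k$, $w^T\theta=1$ and $\theta(m,0)=v$. Substitution in (1) gives (8), with
$$G=-\sigma\circ B\theta,\qquad H=w^T\big(J(\sigma)\theta-\rho\,\theta\circ\hat B\theta\big).$$
On $W$ we have $\dot x=\rho H\theta+O(\rho^2)$. Comparison with (1) yields $J(\sigma)\theta(\sigma,0)=H(\sigma,0)\theta(\sigma,0)$. As the leading eigenvalue is simple, properties 1 and 2 follow by continuity.

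The forms $d\rho$ and $w^Tdx$ agree on the generalized kernel, and both vanish on the stable subspace. So they are equal at $(m,0)$. Since $\rho=0$ when $x=0$, it follows that $\rho=(w+o(1))^Tx$. This gives property 3 after shrinking $U$. ∎

Let $\psi_\tau$ be the flow of the field $(G,H)$. For $\zeta=(\sigma,\rho)$, let $\varrho_\zeta(\tau)$ be the last component of $\psi_\tau(\zeta)$. Within $U$, a solution in $\Delta^+$ follows $\psi_\tau$ with the clock $d\tau=\rho\,dt$. If $\varrho_\zeta$ has a first positive zero, the solution takes infinite time to reach it and converges to the corresponding point of $\mathcal M$.

If $\zeta=(m',0)$ with $m'\in\mathcal M_0$, then
$$\varrho_\zeta(0)=\varrho_\zeta'(0)=0,\qquad \varrho_\zeta''(0)=\nabla\Lambda(m')^TG(m',0). \tag{9}$$
The last quantity is a positive multiple of $a(m')$, and it equals $a(m)$ when $m'=m$.

Finally, suppose a solution in $\Delta^+$ converges to such a point $m'\ne0$ in $U$. By Lemma 2, $\int^\infty\rho\,dt$ is finite. So for large $t$,
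$$\zeta(t)=\psi_{-\tau}(m',0),\qquad \tau=\int_t^\infty\rho\,dt'. \tag{10}$$

### C. Proofs of the Theorems

*Proof of Theorem 3.* Openness, and the connectedness of $\mathcal A_{EE}$, were shown in Section V-A. The set $\mathcal A_-\cup\mathcal M_-$ is connected, because each of its points flows to the contractible set $\mathcal M_-$.

A connected, relatively open subset of a convex body has connected and dense interior. To see this, push any path in it slightly toward an interior point of the body. The interior of $\mathcal A_-\cup\mathcal M_-$ lies in $\mathcal A_-$, so (A) follows. The same observation shows that each basin meets the interior of $\Delta_N$ in a connected set.

To prove (B), note that $\mathcal S$ is the complement of two open sets. Since $R_1\ne1$, we have $0\notin\mathcal M_0$, and Lemma 1 gives $\nabla\Lambda\ne0$ on $\mathcal M_0$. Cover $\mathcal M_0$ by finitely many charts from Lemma 4. In each chart, $\Sigma=\{\sigma:\Lambda(\sigma)=0\}$ is a manifold of dimension $N-1$. By (10), $\mathcal S$ is covered by the images of the maps
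$$\Gamma_n(\tau,m',\eta)=\phi_{-n}\big(\psi_{-\tau}(m',0),\eta\big),\qquad n=1,2,\dots$$
Each is $C^1$ on an open subset of $\mathbb R\times\Sigma\times\mathbb R^{N-1}$.

By (9) and (10), $a(m')<0$ is impossible at the limit of a point of $\mathcal S$, since it would make $\rho$ negative. If $a(m')=0$, then $(G,H)$ is tangent to $\Sigma\times\{0\}$ at $(m',0)$, so $d\Gamma_n$ is not injective. By the area formula [16, Section 3.3], a $C^1$ map on a $d$-dimensional domain sends the points where its differential is not injective to an $\mathcal H^d$-null set. This proves (B).

To prove (C), note that the boundary of $\mathcal A_{EE}$ misses both open basins, so it lies in $\mathcal S$. Choose a small ball in each basin and join the balls by parallel segments. Every segment meets the boundary. An orthogonal projection of the boundary therefore contains a $(2N-1)$-dimensional ball. ∎

*Proof of Theorem 4.* Use the chart of Lemma 4 at $m$, and note that $m\ne0$ by (5). In (10) we have $\dot\tau=-\rho\sim-a\tau^2/2$. Hence $\tau\sim2/(at)$ and $\rho\sim2/(at^2)$. Since $x=\rho\theta+O(\|\eta\|)$, we get $t^2x\to2v/a$.

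We next construct $F$. Along $\psi_\tau(m,0)$, both $\varrho''$ and $d\Lambda(\sigma)/d\tau$ equal $a$ at $\tau=0$. Fix $\tau_0>0$ so small that both exceed $a/2$ for $|\tau|\le\tau_0$, and put $\ell=\varrho_{(m,0)}(\tau_0)/3$. For $(\zeta,\eta)$ in a small product neighborhood $U_1$ of $(m,0)$, the following hold:

- $\varrho_\zeta''>a/2$ on $[-\tau_0,\tau_0]$;
- $\varrho_\zeta(0)<\ell/2$ and $\varrho_\zeta(\tau_0)>2\ell$;
- the point with coordinates $(\psi_{\tau_0}(\zeta),\eta)$ has $\Lambda(s)>0$;
- $\varrho_\zeta$ has a unique critical point $\tau^*(\zeta)\in(-\tau_0,\tau_0)$, which is a $C^k$ function of $\zeta$.

Define $\Phi=\varrho_\zeta(\tau^*(\zeta))$, regarded as a function on $U_1$. At $(m,0)$ we have $d\Phi=d\rho=w^Tdx$. After shrinking $U_1$,
$$\partial\Phi/\partial x_j>0\quad\text{on }U_1,\quad\text{for every }j. \tag{11}$$

Consider any point of $U_1\cap\Delta^+$ with $\tau^*>0$. If $\Phi\le0$, then $\varrho_\zeta$ decreases to a first zero in $(0,\tau^*]$, and $w^Tx\le2\rho<\ell$ throughout. At the limit point, $\Lambda$ equals the slope of $\varrho_\zeta$ at that zero. This slope is negative if $\Phi<0$ and zero if $\Phi=0$. If $\Phi>0$, the solution reaches $\tau_0$ in finite time, and there $w^Tx>\ell$ and $\Lambda(s)>0$.

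Choose $t_0>0$ so large that $z_1=\phi_{t_0}(z_0)\in U_1$ and (10) holds at $t_0$ with $\tau=\tau_1<\tau_0$. At $z_1$ we have $\tau^*=\tau_1>0$ and $\Phi=0$. Put $F=\Phi\circ\phi_{t_0}$ on a small neighborhood $V$ of $z_0$. Since $\phi_{t_0}$ is a local diffeomorphism, this proves everything except (6).

Let $z\to z_0$ with $F=F(z)>0$. Let $\zeta$ be the coordinate of $\phi_{t_0}(z)$, and let $\tau_T$ be the clock value at time $T$. Then $\tau^*\to\tau_1$. Also $\tau_T-\tau^*$ stays bounded below by a positive constant, because $\varrho_\zeta(\tau_T)\ge\ell/2$ while $\varrho_\zeta(\tau^*)\to0$. Substitute $\tau=\tau^*+\sqrt F\,y$ and use Taylor's theorem:
$$\sqrt F\,(T-t_0)=\sqrt F\int_0^{\tau_T}\frac{d\tau}{\varrho_\zeta(\tau)}=\int_{-\tau^*/\sqrt F}^{(\tau_T-\tau^*)/\sqrt F}\frac{dy}{1+\frac12\varrho_\zeta''(\tilde\tau)y^2},$$
where $\tilde\tau$ lies between $\tau^*$ and $\tau$. The integrand is at most $(1+ay^2/4)^{-1}$ and converges pointwise to $(1+ay^2/2)^{-1}$. The integral therefore tends to $\pi\sqrt{2/a}$.

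The minimum of $w^Tx$ on $[t_0,T]$ is at most $2F$, so it is attained at a time when $\rho\le4F$. At all such times $\tau-\tau^*\to0$. These times tend to infinity, by continuous dependence on $z$, and so $\eta\to0$ there. The state thus tends to $(m,0)$, and $w^Tx\sim\rho$ by Lemma 4. The minimum of $\rho$ is $F$, which completes (6). ∎

*Proof of Theorem 5.* To prove (A), let $m\in\mathcal M_0$. By (7), every term in (5) is nonnegative. If all of them vanish, then $m\circ Ev=0$ and $J(0)v=0$, contrary to $R_1>1$. Hence $a(m)>0$.

We claim that a solution in $\Delta^+$ is endemic if $\Lambda(s(t_1))>0$ for some $t_1$. For compromised immunity this is contained in [1, Corollary 2]. If the claim fails, Lemma 2 and continuity give $t_2\in(t_1,\infty]$ with $m=s(t_2)\in\mathcal M_0$. Since $s(t_1)\succeq m$, (2) and (7) give $J(s(t_1))v(m)\preceq0$. Thus $\Lambda(s(t_1))\le0$, a contradiction.

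By Theorem 4, the sets $\mathcal A_-$, $\mathcal S$ and $\mathcal A_{EE}$ are now given near each point of $\mathcal S$ by $F<0$, $F=0$ and $F>0$. So in the interior of $\Delta_N$, the set $\mathcal S$ is the common boundary of the basins and is a $C^k$ hypersurface for every $k$.

This interior is homeomorphic to $\mathbb R^{2N}$. It is the union of the relative closures of the two basins, which are connected. Euclidean space is unicoherent: two closed connected sets that cover it have connected intersection. Hence $\mathcal S$ is connected there.

To prove (B), write (1) in the variables $(-s,x)$. Its Jacobian becomes
$$\begin{pmatrix}-\operatorname{diag}(Bx)&\operatorname{diag}(s)B\\-\operatorname{diag}(Ex)&J(s)-\operatorname{diag}(x)\hat B-\operatorname{diag}(\hat Bx)\end{pmatrix}.$$
The off-diagonal entries of the last block are $s_j\beta_{jk}+r_j\hat\beta_{jk}$. Since $E\preceq0$, the matrix is Metzler on $\Delta_N$. The linearized flow therefore preserves the cone $\{\delta s\preceq0,\ \delta x\succeq0\}$, and within this cone it keeps $\delta x$ nonzero. By convexity of $\Delta_N$, the flow preserves the associated order. In particular, lowering $s$ or raising $x$ keeps a state in $\mathcal A_{EE}$.

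Suppose $z(p)\in\mathcal S$, and take $z_1$ and $\Phi$ from the proof of Theorem 4. The point $z_1$ is interior to $\Delta_N$, since $s$, $x$ and $r$ are all positive at time $t_0$. For small $\varepsilon,\varepsilon'>0$, the point $z_1+(0,\varepsilon'\mathbf1)$ is endemic by (11). So is $z_1+(-\varepsilon e^j,\varepsilon'\mathbf1)$, and hence $\Phi>0$ at that point. Letting $\varepsilon'\to0$ and then $\varepsilon\to0$ gives $\partial\Phi/\partial s_j(z_1)\le0$.

The linearized flow carries $(-\xi,\xi)$ to a vector with $\delta s\preceq0$ and $\delta x\succ0$. With (11), this gives
$$\frac{d}{dp}F(z(p))>0.$$
So every meeting of the ray with $\mathcal S$ is isolated and is a passage from $\mathcal A_-$ to $\mathcal A_{EE}$. Between consecutive meetings the ray would have to stay in one basin. Hence there is at most one meeting.

By (2), $\mathbf1$ minimizes $\Lambda$, so $\mathbf1\in\mathcal M_-$. By Lemma 3, small seeds lie in $\mathcal A_-$. This proves the stated alternative, and (6) gives the asymptotics of $T$. Uniform seeds with $p$ near $1$ are endemic by (4). ∎

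## VII. Failure of the Separatrix under Mixed Immunity

Theorem 4 shows that $\mathcal S$ is a threshold for resurgence. Without (7), the new wave may itself die out. Both parts of Theorem 5 then fail, even under weak mixed immunity.

**Theorem 6** (Counterexamples).

*(A) On every strongly connected digraph with $N\ge3$ agents, there are bistable rates with weak mixed immunity for which at least $\lceil N/2\rceil-1$ uniform seeds lie in $\mathcal S$ but not in the closure of $\mathcal A_{EE}$.*

*(B) There is a network with weak mixed immunity and no self-loops in which the uniform seed of size $1/10$ becomes endemic, while the uniform seed of size $1/2$ dies out.*

*Proof of (A).* Put $n=\lceil N/2\rceil$ and $D=\operatorname{diag}(1,\dots,N)$. Choose $A$ positive exactly on the edges, with $A\mathbf1=D\mathbf1$. Let $K=A-D$, and let $w\gg0$ satisfy $w^TK=0$ and $w^T\mathbf1=1$. Put $\kappa=\sum_jjw_j$. For small $\varepsilon>0$, take
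$$\hat B=(1+\varepsilon c_0)A,\qquad B=\hat B+\varepsilon\operatorname{diag}(c_1,\dots,c_N)A.$$
Since $2n-1\le N$, the constants $c_j$ can be chosen so that
$$L(\tau):=\kappa c_0+\sum_{j=1}^Njw_jc_je^{-j\tau}=(e^{-n}-e^{-\tau})\prod_{i=1}^{n-1}\big[(e^{-\tau}-e^{-i})^2-\nu\big],$$
where $\nu>0$ is chosen next. Put
$$P(\tau)=-\int_0^\tau e^{\kappa\tau'}L(\tau')\,d\tau'.$$
For $\nu=0$, the function $P$ increases strictly on $[0,n]$. Let $q_i$ be its value at $i-\frac12$. Fix $\nu>0$ so small that
$$\max_{[0,i-1]}P<q_i<P(i-\tfrac14)\quad(1\le i\le n),\qquad L(i)>0\quad(1\le i<n), \tag{12}$$
and that $L(0)<0$, $L(n-\frac12)<0$ and $L(\infty)>0$.

Then $c_0>0$, so $R_1=1+\varepsilon c_0>1$. Since $L$ is not monotone, $c_1,\dots,c_N$ include both signs. Immunity is therefore weak mixed.

Consider any initial state within $\varepsilon^2$ of a uniform seed of size $\varepsilon q$, where $q\in[q_1,q_n]$. Define
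$$y=\frac{w^Tx}{\varepsilon},\qquad\theta=\frac{x}{w^Tx},\qquad\tau=\int_0^tw^Tx\,dt',$$
and let $\tau_\infty$ be the limit of $\tau$ as $t\to\infty$. From (1),
$$\frac{dy}{d\tau}=\sum_jw_j(c_0+c_js_j)(A\theta)_j-y\,w^T(\theta\circ\hat B\theta). \tag{13}$$

The estimates that follow are uniform in the initial state and in $0\le\tau<\min(\tau_\infty,n)$. The vector $\theta$ is bounded, so (13) gives $y=O(1)$. It follows that $\dot\theta=K\theta+O(\varepsilon)$. Now $\theta-\mathbf1$ lies in $\ker w^T$, where $K$ is Hurwitz, and it is initially $O(\varepsilon)$. Hence $\theta=\mathbf1+O(\varepsilon)$. Integrating the equation for $s$ then gives $s_j=e^{-j\tau}+O(\varepsilon)$. Substituting in (13),
$$\frac{dy}{d\tau}=L(\tau)-\kappa y+O(\varepsilon),\qquad y=e^{-\kappa\tau}\big(q-P(\tau)\big)+O(\varepsilon). \tag{14}$$

We know that $y>0$ at all times, and that $y\to0$ if $\tau_\infty$ is finite. For small $\varepsilon$, (12) and (14) therefore imply three facts.

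1. Always $\tau_\infty<n$, since otherwise $y$ would be negative at $n-\frac14$. None of these initial states is endemic, so the regime is bistable by Theorem 2.
2. If $q$ is close to $q_i$, then $i-1<\tau_\infty<i$.
3. For $1\le i<n$, $\tau_\infty\ne i$. Otherwise $y$ would be positive and increasing as $\tau\uparrow i$, and could not tend to zero.

By facts 2 and 3, $\tau_\infty$ is discontinuous along the uniform seeds at some $q\in(q_i,q_{i+1})$, for each $i<n$. Since $\tau_\infty$ is continuous on the open set $\mathcal A_-$, these $n-1$ seeds lie in $\mathcal S$. By fact 1, each has a neighborhood that misses $\mathcal A_{EE}$. ∎

*Proof of (B).* Begin with a reducible system of three agents, with $D=I$ and
$$B_0=\begin{pmatrix}\frac12&0&0\\b&0&0\\0&\mu&0\end{pmatrix},\qquad\hat B_0=\begin{pmatrix}0&0&0\\b&0&0\\0&\mu&h\end{pmatrix}.$$
For a uniform seed of size $p$,
$$\dot s_1=-\tfrac12s_1x_1,\quad\dot x_1=(\tfrac12s_1-1)x_1,\quad\dot x_2=-x_2+b(1-x_2)x_1,\quad\dot s_3=-\mu s_3x_2.$$
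Hence $s_3(\infty)=(1-p)e^{-\mu Z(p)}$, where $Z(p)=\int_0^\infty x_2\,dt$ is finite and does not depend on $\mu$ or $h$. Take $b>90$.

For $p=1/2$, we have $x_1\le e^{-3t/4}$. Use $x_2\le1$ up to time $\frac43\log b$, and integrate $\dot x_2\le-x_2+bx_1$ after that time. This gives
$$Z(\tfrac12)\le\tfrac43\log b+\tfrac73.$$

For $p=1/10$, we have $\int_0^\infty x_1\,dt\le1/5$, so $s_1\ge0.9e^{-0.1}>4/5$. Thus $x_1\ge e^{-3t/5}/10$. Up to time $\frac53\log(b/90)$ we then have $bx_1\ge9$, and so $\dot x_2\ge9-10x_2$. Integration gives
$$Z(\tfrac1{10})\ge\tfrac32\log(b/90)-\tfrac1{10}.$$

Fix $b$ so large that $Z(\frac1{10})>Z(\frac12)$. Then choose $\mu$ large and $s^*\in(0,1)$ such that
$$0.9\,e^{-\mu Z(1/10)}<s^*<0.5\,e^{-\mu Z(1/2)}.$$
Set $h=1/(1-s^*)$. The matrix $J(s)$ is lower triangular, with diagonal entries $\frac12s_1-1$, $-1$ and $h(s^*-s_3)$. For $p=1/2$ these entries stay below a negative constant, so the solution converges to an infection-free point at which $J$ is Hurwitz. For $p=1/10$, we have $s_3(t_1)<s^*$ at some finite time $t_1$.

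Now add a small $\varepsilon>0$ to every entry of $B_0$ and $\hat B_0$. The standing assumptions hold, and $E=\operatorname{diag}(\frac12,0,-h)$, so immunity is weak mixed. By Lemma 3 and continuous dependence on the rates, the seed $1/2$ still dies out. For the seed $1/10$, the inequality $s_3(t_1)<s^*$ persists. A limit $m\in\mathcal M$ would then have $\Lambda(m)\ge J_{33}(m)>0$, contrary to Lemma 2. This seed is therefore endemic.

To remove the self-loops, pass to six agents with $D=I$ and matrices
$$\begin{pmatrix}0&B\\B&0\end{pmatrix},\qquad\begin{pmatrix}0&\hat B\\\hat B&0\end{pmatrix}.$$
These are irreducible and have weak mixed immunity. From a uniform seed, each half reproduces the three-agent solution. ∎

## VIII. Final Remarks

For every pattern of immunity, three reproduction numbers determine the regime of the network SIRI model. Whenever stable and unstable infection-free equilibria coexist, a single hypersurface divides them. In the bistable regime, the solutions that converge to this hypersurface form a set of codimension one, and almost every point of that set is a threshold for resurgence with the law (6).

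Under compromised immunity, resurgence always leads to the EE, and each ray of seeds has at most one critical size. Under mixed immunity, a ray can have several critical sizes, and reducing the initial infection can turn extinction into endemicity. Control strategies that act on the initial state need to take this into account.

Some questions remain. Under general mixed immunity, we have shown that $\mathcal S$ has measure zero in $\Delta_N$, but not that it has measure zero within the $N$-dimensional set of seeds. We have also kept the assumption that $\hat B$ is irreducible, and our results concern the mean-field equations rather than the underlying Markov chain.
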